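\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}

\title{A logarithmic improvement for set mappings of general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $w(G)$ be the least $N$ such that, whenever each edge $e$ of $K_N$ is assigned an edge $f(e)$ disjoint from it, some copy of $G$ avoids the endpoints of $f(e)$ for all of its own edges $e$. If $G$ has $m$ edges and no isolated vertices, then $\Omega(m/\log m)\le w(G)\le O(m)$. Gishboliner, Jin and Sudakov, who proved the upper bound, asked whether the lower bound is ever the truth. We show that it is the truth for every graph with at most $m^{1-\varepsilon}$ vertices and maximum degree at most $m^{1/2-\varepsilon}$. More generally, if $G$ has $n$ vertices and maximum degree $\Delta$, and $K=m/(n+\Delta^2)$ exceeds a fixed power of $\log m$, then $w(G)=O(m/\log K)$.
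\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that each $k$-subset $S$ of $[N]$ is assigned an $\ell$-subset $f(S)$ disjoint from $S$. Erd\H{o}s and Hajnal \cite{EH} asked how large a set $P$ one can always find with $f(S)\cap P=\emptyset$ for all $k$-subsets $S$ of $P$. For fixed $k$ and $\ell$, Spencer \cite{Spencer} found such a set of size $\Omega(N^{1/k})$. This order was shown to be optimal by F\"uredi \cite{Furedi} for $k=2$, and by Conlon, Fox and Sudakov \cite{CFS} for $\ell\ge(k-1)!$.

Caro, Patk\'os, Tuza and Vizer \cite{CPTV} extended the problem from cliques to arbitrary graphs. Let $G$ be a graph without isolated vertices. Define $w(G)$ as the least $N\ge4$ such that every map $f:E(K_N)\to E(K_N)$ with $f(e)\cap e=\emptyset$ for all $e$ admits a copy $G^*$ of $G$ with $f(e)\cap V(G^*)=\emptyset$ for all $e\in E(G^*)$. Using a random map, they proved that $w(G)=\Omega(m/\log m)$ if $G$ has $m$ edges. Gishboliner, Jin and Sudakov \cite{GJS} proved that $w(G)=O(m)$, which is tight for cliques, and asked whether any graphs attain the lower bound. A related parameter was subsequently studied by Yang \cite{Yang}.

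Our main result improves the linear bound by a logarithmic factor, with no assumption that $G$ is close to regular. All logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph with $n$ vertices, $m\ge3$ edges and maximum degree $\Delta$, and put $K=m/(n+\Delta^2)$. If $K\ge(\log m)^C$, then
\[
w(G)\le \frac{Cm}{\log K}.
\]
\end{theorem}

Together with the lower bound of \cite{CPTV}, this determines $w(G)$ up to a constant factor for a large class of graphs and answers the question above.

\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$. Every graph $G$ with $m$ edges, at most $m^{1-\varepsilon}$ vertices and maximum degree at most $m^{1/2-\varepsilon}$ satisfies $w(G)=\Theta_\varepsilon(m/\log m)$.
\end{corollary}

Neither hypothesis can be dropped, since $w(G)=\Theta(m)$ both for matchings and for cliques. Sparse random graphs show that Theorem \ref{thm:main} is also tight when $\log K$ is much smaller than $\log m$. For $K<(\log m)^C$ we do not improve on \cite{GJS}.

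As in \cite{GJS}, we embed the vertices in layers of decreasing degree. The logarithm comes from martingale weights controlled by their entropy. This idea is due to Johansson (see \cite{MR}) and was extended to hypergraphs in \cite{FM,CM}. We combine it with random sparsification in the spirit of \cite{DLR}. Similar logarithmic gains are known for conflict-free matchings \cite{DP} and for graph packing \cite{KKZ}. The new difficulty here, besides irregularity, is that the forbidden triples can have large codegrees, and the pairs of large codegree can form dense clusters. To handle this, we give each such pair a martingale weight of its own and show that these weights are pseudorandom.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:concluding} we prove the lower bound for random graphs and discuss what remains open.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
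Theorem \ref{thm:main} follows from the case $\ell=2$ of the next statement.

\begin{theorem}\label{thm:technical}
There is an absolute constant $C$ with the following property. Let $G,n,m,\Delta,K$ be as in Theorem \ref{thm:main}, with $K\ge(\log m)^C$, and let $N\ge C\ell m/\log K$. Let $f:\binom{[N]}2\to\binom{[N]}\ell$ satisfy $x,y\notin f(xy)$ for all pairs $xy$. Then there is an injection $\varphi:V(G)\to[N]$ such that $f(\varphi(u)\varphi(v))\cap\varphi(V(G))=\emptyset$ for all $uv\in E(G)$.
\end{theorem}

Fix a small absolute constant $\gamma>0$, and put
\[
M=\lfloor K^{1/100}\rfloor,\quad \Lambda=M^\gamma,\quad \Psi=\log\Lambda,\quad L=10^{-6}\Psi,\quad k=\lceil\log^2m\rceil .
\]
We have $(\log m)^C\le K\le m$. So by taking $C$ large we may assume that $m$ and $L$ are large, that $k\le\Lambda$, and that $N\ge4\ell m/L$. We write $\tO(x)$ for a quantity of absolute value at most $\Lambda^{O(1)}x$, where the exponent is an absolute constant. We choose $\gamma$ so that each of the finitely many factors hidden in this way is at most $M^{0.01}$.

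List the vertices as $v_1,\dots,v_n$ with non-increasing degrees. For $j\ge0$, \emph{layer} $j$ consists of the $v_i$ with $2^{j-1}<i\le2^j$. Let $n_v$ be the number of vertices in the layers up to and including that of $v$. Since $d(v_i)\le2m/i$, we have $d(v)n_v\le4m$.

Let $X$ be the set of $z\in[N]$ which lie in $f(xy)$ for at most $\ell N$ pairs $xy$. Then $|X|\ge N/2$. For $z\in X$, let $F_z$ be the graph on $X$ formed by these pairs. Direct each edge of $F_z$ towards an endpoint of smaller degree, breaking ties arbitrarily. A directed edge $xy$ of $F_z$ gives a triple $(x,y,z)$, with \emph{centre} $x$, \emph{source} $y$ and \emph{target} $z$. Call $(x,z)$ \emph{heavy} if more than $|X|/\sqrt K$ triples have centre $x$ and target $z$. A triple is \emph{admissible} if its centre and target do not form a heavy pair.

We will give each vertex of $G$ a list of \emph{entries}, each with a \emph{position} in $X$. A \emph{conflict} is an ordered triple of entries of three distinct vertices, the first two adjacent in $G$, whose positions form an admissible triple. Its \emph{link} is the unordered pair consisting of its centre and target, and we say that these two entries are \emph{linked}. Its source is called a \emph{source of the link}. One link may have many sources. We often regard a conflict as a set, and use the following terms.
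\begin{itemize}
\item A conflict is \emph{backward} for its entry $e$ if neither of its other entries is in a later layer than $e$.
\item A conflict $T_1$ is \emph{attached} to a conflict $T_0$ if it is backward for some entry of $T_0\cap T_1$.
\item An entry is \emph{near} $e$ if it shares a conflict with $e$, or lies in a conflict attached to one that is backward for $e$.
\end{itemize}

We need lists with the following properties.
\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{P1} Each vertex has between $0.7M$ and $M$ entries. The positions of two entries of different vertices are distinct and do not form a heavy pair.
\item\label{P2} At most $500LM^2$ conflicts are backward for any given entry.
\item\label{P3} For distinct vertices $u,v$, at most $k$ entries of $v$ have an entry of $u$ near them.
\item\label{P4} For every entry $e$ and vertex $u$, at most $k^2$ links have both ends linked to $e$ and have a source among the entries of $u$.
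\item\label{P5} If $T_1\ne T_0$ is attached to $T_0$ and $|T_0\cap T_1|\ge2$, then $T_0\cap T_1$ is the link of both conflicts.
\item\label{P6} Suppose that $T_1\ne T_2$ are attached to $T_0$, share an entry $a\notin T_0$, and together contain at least two entries of $T_0$. Then $T_0\cap T_i=\{e_i\}$ for $i=1,2$, and the links of $T_0,T_1,T_2$ are $e_1e_2$, $ae_1$, $ae_2$, respectively.
\end{enumerate}

By \ref{P1}, choosing one entry of each vertex so that no conflict is chosen gives the required injection. Properties \ref{P3} and \ref{P4} will give concentration. Properties \ref{P5} and \ref{P6} say that the relevant correlations come only from triangles of links.

We choose the entries by a randomized algorithm. Each entry $e$ has a \emph{weight} $p(e)$, initially $1/M$, and a \emph{cost} $\kappa(e)$, initially $0$. It is \emph{alive} until it is killed. Each pair $bc$ of entries of different vertices has a \emph{factor} $r(bc)\in\{0\}\cup[1,\infty)$, initially $1$. We write $\eta(bc)=r(bc)-1$, and $r(T)$ for the factor of the link of a conflict $T$. Each link has a counter, initially $0$, and is \emph{blocked} once its counter exceeds $M^{-0.1}$.

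Put $\phi(0)=1$ and $\phi(r)=r\log r$ for $r\ge1$, so that $|r-1|\le\phi(r)$. The \emph{potential} of an alive entry $e$ is
\[
\psi(e)=\kappa(e)+4\sum_b p(b)\phi(r(be))+40\sum_{T=\{b,c,e\}}p(b)p(c)r(T).
\]
Here $T$ ranges over conflicts, and $b,c$ range over alive entries of other vertices in layers no later than that of $e$. We omit a \emph{pair term} from the first sum if $be$ is a blocked link. We omit a \emph{triple term} from the second sum if the link of $T$ is blocked.

\medskip\noindent\textbf{Embedding algorithm.} Repeat the following step until all vertices are placed.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{Sa} Let $U$ be the set of unplaced vertices in the first layer that has any, and let $R=|U|$. For each vertex of $U$, normalize the weights of its alive entries to a probability distribution $\pi$. For each link $bc$ with both ends alive, put
\[
\Gamma(bc)=\sum_a\pi(a)\eta(ab)\eta(ac),
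\]
summing over the alive entries $a$ of vertices in $U$ that are linked to both $b$ and $c$. If $\Gamma(bc)>M^{-0.1}$, call $bc$ \emph{hot} in this step and add $1/R$ to its counter.
\item\label{Sb} Choose $u\in U$ uniformly at random. Choose an alive entry $a$ of $u$ according to $\pi$, and place $u$ at $a$. Write $\Ex_u$ for expectation over $a$, given $u$.
\item\label{Sc} For each alive entry $e$ of another vertex, multiply $p(e)$ by $\xi_e=r(ae)/\Ex_u r(ae)$, and add $\log^+r(ae)+\log^+(1/\Ex_ur(ae))$ to $\kappa(e)$.
\item\label{Sd} Update each pair $bc$ of entries of vertices that are still unplaced. If $bc$ is a link with $0<r(bc)<\Lambda$, let $h$ be the probability, given $u$, that $a$ is a source of $bc$. Set $r(bc)=0$ if $a$ is such a source, and divide $r(bc)$ by $1-h$ otherwise. If $\{a,b,c\}$ is a conflict whose link contains $a$, set $r(bc)=0$.
\item\label{Se} Kill the entries of $u$, the entries of weight zero, and the entries joined to $a$ by a blocked link. Then kill every entry with potential at least $\Psi$.
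\end{enumerate}

Here $\log^+x=\log\max\{x,1\}$. The algorithm never chooses a whole conflict. Indeed, suppose that it chooses $a$ and later $b$ from a conflict $\{a,b,c\}$. Once $a$ is chosen, $r(bc)$ is zero or at least $\Lambda$. So when $b$ is chosen, $c$ gets weight zero or cost at least $\Psi$, and is killed.

To show that the algorithm does not run out of entries, we use the following inequality.

\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_s$ be positive random processes with finitely many steps. Suppose that each step replaces $Y_i$ by a value at most $Y_i^*$, where $Y_i^*=Y_i$ for all but at most $j$ indices. Suppose that $\Ex Y_i^*\le(1+\delta_i)Y_i$ given the past, where the $\delta_i\ge0$ are determined by the past and their sum over all indices and steps is at most $E$. Then for $x>0$, the probability that $\prod_iY_i$ ever reaches $\exp(E+x)$ times its initial value is at most $\exp(-x/j)$.
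\end{lemma}
\begin{proof}
By the AM--GM inequality,
\[
\prod_i(Y_i^*/Y_i)^{1/j}\le1+\frac1j\sum_i(Y_i^*/Y_i-1).
\]
Hence $\exp(-E'/j)\prod_iY_i^{1/j}$ is a supermartingale, where $E'$ is the sum of the $\delta_i$ so far. Apply the maximal inequality for nonnegative supermartingales.
\end{proof}

\begin{lemma}\label{lem:given}
If the lists satisfy \ref{P1}--\ref{P6}, then with positive probability the algorithm places every vertex.
\end{lemma}
\begin{proof}
For an entry $e$ of an unplaced vertex, put $Z_e=Mp(e)(1-\psi(e)/\Psi)$ if $e$ is alive and $Z_e=0$ otherwise. When its vertex is placed, we keep $Z_e$ at its last value. We stop the algorithm as soon as one of the following conditions fails.
\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{I1} For every vertex, the sum of $Z_e$ over its entries is at least $M/2$.
\item\label{I2} For every entry $e$, and all sets $A,B$ of at most $M$ entries linked to $e$, we have $|\sum\eta(ab)|\le M^{1.6}$. The sum is over the pairs $(a,b)\in A\times B$ that are links.
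\end{enumerate}
By \ref{P2}, initially $\psi(e)\le40\cdot500L=\Psi/50$. So the sums in \ref{I1} start above $0.68M$.

While the algorithm runs, \ref{I1} gives $\pi(a)\le2p(a)$. An alive entry satisfies $Mp(e)\le\exp(\kappa(e))\le\Lambda$, so $0\le Z_e\le\Lambda$. By \ref{P3}, a given entry shares a conflict with at most $k$ entries of $u$. Consequently $h=\tO(1/M)$ in \ref{Sd}, all factors are at most $2\Lambda$, and $\Ex_u|\eta(ae)|=\tO(1/M)$. In particular, all denominators in the algorithm are $1+\tO(1/M)$. The sum of $1/R$ over all steps is $O(\log^2m)=\tO(1)$.

By \ref{P5}, the last rule in \ref{Sd} never applies to a link $bc$. Hence the factor of each link is a martingale.

\begin{claim}\label{cl:hot}
In each step, every alive entry $e$ lies in at most $M^{3/4}$ hot links and $\tO(M^{0.85})$ blocked links. Moreover, $\sum_a\pi(a)|\eta(ae)|=\tO(1)$, summing over the alive entries of the other vertices in $U$.
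\end{claim}
\begin{proof}
We use induction on the step. If the bound on hot links has held so far, then the counters of the links at $e$ sum to $\tO(M^{3/4})$. So $\tO(M^{0.85})$ of these links are blocked. They contribute $\tO(M^{-0.15})$ to $\sum_a\pi(a)|\eta(ae)|$, and the other pairs contribute at most $\psi(e)\le\Psi$.

Now consider the vector $\alpha_a=\pi(a)\eta(ae)$, restricted to entries linked to $e$. Its coordinates are $\tO(1/M)$ and its $\ell_1$-norm is $\tO(1)$. Thus each of its positive and negative parts is $\tO(1/M)$ times a convex combination of indicators of sets of size at most $M$. By \ref{I2}, every set $B$ of at most $M$ alive entries linked to $e$ satisfies $\sum_{b\in B}\Gamma(be)=\tO(M^{0.6})$. A set of $\lceil M^{3/4}\rceil$ hot links would make this sum larger than $M^{0.65}$, a contradiction.
\end{proof}

Part \ref{Sa} can only increase $Z_e$, since it only removes terms from $\psi(e)$. Consider the rest of the step. If no entry of $u$ is near $e$, then $p(e)$, $\kappa(e)$ and the terms of $\psi(e)$ are unchanged, except that killing entries may remove terms. In that case, and also if $e$ belongs to $u$ or is already dead, put $Z_e^*=Z_e$. Otherwise let $Z_e^*$ be the new value of $Z_e$. Thus the new value is always at least $Z_e^*$. By \ref{P3}, we have $Z_e^*=Z_e$ for all but at most $k$ entries of each vertex.

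\begin{claim}\label{cl:drift}
We have $\Ex Z_e^*\ge Z_e-\delta_e$, where $\delta_e\ge0$ is determined before \ref{Sb} and its sum over all steps is $\tO(M^{-0.1})$.
\end{claim}
\begin{proof}
Let $e$ be alive, and first fix a vertex $u\in U$ other than that of $e$. Let $a$ be an entry of $u$, and let $g,g'$ be distinct entries of other unplaced vertices. If $\eta(ag)\ne0$, then some conflict consists of $a$, $g$ and an entry of a previously placed vertex. This conflict is backward for $g$. Hence \ref{P5} and \ref{P6} give the following facts, where ``unplaced'' refers to the start of the step.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{F1} If $a$ and $g$ lie in a conflict on three unplaced vertices, and $ag$ is not its link, then $\eta(ag)=0$.
\item\label{F2} If $g$ and $g'$ lie in a conflict not containing $a$, and $\eta(ag)\eta(ag')\ne0$, then $gg'$ is the link of that conflict, and $ag,ag'$ are links.
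\item\label{F3} If $a$ and $g$ are both sources of a link between unplaced vertices, then $\eta(ag)=0$.
\end{enumerate}

The weight $p(e)$ is a martingale. We estimate the change in $p(e)\psi(e)$, disregarding for now the event that $ae$ is a blocked link.

\emph{Existing terms with no entry at $u$.} Fix such a term, and let $Q$ be the set of its two or three entries, including $e$. The link of a triple term is the link of its conflict. The link of a pair term is the pair itself, if this is a link. A nonzero pair term without a link has factor $0$, and its two entries lie in a conflict with a previously chosen entry.

The weight of $g\in Q$ is multiplied by $(1+\eta(ag))/(1+\Ex_u\eta(ag))$. The factor of the link is multiplied by $(1+\zeta)/(1+\Ex_u\zeta)$. Here $\zeta=-1$ if $a$ is a source of the link and its factor lies in $(0,\Lambda)$, and $\zeta=0$ otherwise. By \ref{F1}--\ref{F3}, no two of the variables $\zeta$ and $\eta(ag)$, $g\in Q$, are simultaneously nonzero, except possibly those belonging to the two ends of the link.

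All these variables have absolute mean $\tO(1/M)$. Expanding, the product $\Pi$ of the multipliers satisfies
\begin{equation}\label{eq:product}
\Ex_u\Pi\le1+\Gamma_u+\tO(1/M)\sum_{g\in Q}\Ex_u|\eta(ag)|.
\end{equation}
Here $\Gamma_u$ is the contribution of the entries of $u$ to $\Gamma$ for the link, and $\Gamma_u=0$ if there is no link.

The contribution of a triple term to $p(e)\psi(e)$ is multiplied by exactly $\Pi$. The same is true for a pair term, apart from the additional increases that we consider next.

\emph{Additional increases.} There are three kinds. Each is paid for by terms containing an entry of $u$, all of which disappear from $\psi(e)$.

First, the cost of $e$ grows. If $\kappa'(e)$ is the new cost, then
\[
\Ex_u\big[\xi_e(\kappa'(e)-\kappa(e))\big]\le2\Ex_u\phi(r(ae))\le4\sum_{b\text{ alive at }u}p(b)\phi(r(be)).
\]
The pair terms at $u$ pay for this, except for the part coming from blocked links.

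Second, suppose that $be$ is an unblocked link with factor $r\in(0,\Lambda)$, where $b$ is not at $u$. Its new factor $r'$ satisfies
\[
\phi(r')\le\frac{1+\zeta}{1-h}\,\phi(r)+\mathbf 1[\zeta=-1]+\tfrac32rh .
\]
The first summand is covered by \eqref{eq:product}. By \ref{F1}, $\xi_b\xi_e\le2$ when $\zeta=-1$, and we also have $\Ex_u\xi_b\xi_e\le2$. So the other summands increase the expectation of $p(e)p(b)\phi(r(be))$ by at most
\[
5rh\,p(e)p(b)\le10\sum_c p(e)p(b)p(c)r,
\]
where $c$ ranges over the alive sources of $be$ at $u$. The triple terms $\{b,c,e\}$ pay for this, since $4\cdot10=40$.

Third, a new pair term $be$ appears when $a$ lies in the link of a conflict $T=\{a,b,e\}$. If the link is blocked, then either $b$ is killed in \ref{Se} or we are in the disregarded event. Otherwise \ref{F1} gives $r(ab)r(ae)=r(T)$. The expected increase of $p(e)p(b)\phi(r(be))$ is then at most $4p(e)p(b)p(a)r(T)$, and the triple term of $T$ pays for it.

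\emph{The remaining errors.} We now average over $u\in U$. By Claim \ref{cl:hot}, the event that $ae$ is blocked and the unpaid part of the cost together reduce $\Ex Z_e^*$ by $\tO(M^{-0.15})/R$.

The excess over $1$ in \eqref{eq:product} averages to at most $(\Gamma+\tO(1/M))/R$. Here we use Claim \ref{cl:hot} and the fact that omitting a vertex of the term from the average changes $\Gamma$ by $\tO(1/M)$. Claim \ref{cl:hot} also gives $\Gamma=\tO(1)$.

Since $\psi(e)\le\Psi$, the terms without a hot link cause a total loss of $\tO(M^{-0.1})/R$. There are at most $M^{3/4}$ pair terms with a hot link, and each causes a loss of $\tO(1/M)/R$. All the losses so far sum to $\tO(M^{-0.1})$ over the whole process.

Finally, each triple term with a hot link causes a loss of $\tO(M^{-2})/R$. The sum of $1/R$ over the steps in which a given link is hot and unblocked is at most $M^{-0.1}$. By \ref{P2}, there are $\tO(M^2)$ possible triple terms. Their total loss is therefore $\tO(M^{-0.1})$ as well.
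\end{proof}

It remains to bound the probability of stopping. For \ref{I1}, fix a vertex and apply Lemma \ref{lem:conc} to $Y_e=1-Z_e/(100\Lambda)$, with $j=k$ and $E=\tO(M^{0.9})$. Initially $\log\prod Y_e\le-0.68M/(100\Lambda)$. If \ref{I1} fails at this vertex, then $\log\prod Y_e\ge-0.51M/(100\Lambda)$. The probability of this is at most $\exp(-M/(1000\Lambda k))=o(1/n)$.

For \ref{I2}, fix $e,A,B$ and a sign, and use the martingales $Y_{ab}=1\pm M^{-0.45}\eta(ab)$. By \ref{P4}, at most $2k^2$ of them change in each step. If $\pm\sum\eta(ab)>M^{1.6}$, then $\log(1+t)\ge t-t^2$ gives
\[
\log\prod Y_{ab}\ge M^{1.15}-\tO(M^{1.1})\ge M^{1.15}/2 .
\]
By Lemma \ref{lem:conc}, this has probability at most $\exp(-M^{1.15}/(4k^2))$. There are only $\exp(\tO(M))$ choices of $e,A,B$ and the sign. Thus the algorithm is stopped with probability $o(1)$.
\end{proof}

We complete the proof by constructing the lists.

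\begin{lemma}\label{lem:exist}
There are lists satisfying \ref{P1}--\ref{P6}.
\end{lemma}
\begin{proof}
Give each vertex $M$ entries, with independent uniformly random positions in $X$. We will delete a few of them. Put $q=2\ell/|X|$, so that
\begin{equation}\label{eq:sizes}
mq\le L,\qquad n\le m/K,\qquad \Delta^2\le m/K .
\end{equation}

Suppose that some coordinates of a triple are prescribed and the others are independent and uniform in $X$. The probability that the triple is admissible is at most
\begin{itemize}
\item $q$, if at most one coordinate is prescribed, or if just the centre and source are;
\item $2\sqrt q$, if just the source and target are prescribed;
\item $K^{-1/2}$, if any two coordinates are prescribed.
\end{itemize}
The first bound follows from the definition of $X$ and from $|f(xy)|=\ell$. For the second, suppose that $y$ has $t$ in-neighbours in $F_z$. Each of them has degree at least $t$, so $t^2\le2\ell N$. The third follows from the first two and the exclusion of heavy pairs.

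We also count the choices for the vertices of a conflict. If it is backward for an entry of a given vertex $v$, there are at most $2m+2d(v)n_v\le10m$ choices. If the vertices of the centre and source are given, there are at most $n$ choices. If the vertices of either other pair are given, there are at most $\Delta\le n$.

Each configuration below has $O(1)$ possible patterns of roles and overlaps. For a fixed pattern, let $\lambda$ bound the number of choices for the vertices, and let $\rho$ bound the probability that given entries form the configuration. We call the configuration \emph{negligible} if $\lambda\rho=O(L^3K^{-1/2})$, which is $O(M^{-40})$. Each bound on $\lambda\rho$ below is negligible by \eqref{eq:sizes}.

\emph{Properties \ref{P3} and \ref{P4}.} Start with a set of at most $M+1$ \emph{old} entries. Consider sequences of at most $k$ configurations, each using one or two old entries and at most five new ones, which then become old. Suppose that each configuration is negligible, whatever the old positions are. There are $O(M^7)$ choices for its old entries and for the indices of its new entries. So the expected number of sequences of length $j$ is at most $2^{-j}$. Since $k\ge\log^2m$, with high probability there is no sequence of length $\lfloor k/5\rfloor$, simultaneously for any $m^{O(1)}$ starting conditions. We apply this observation three times.

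First, let $B$ be a single entry, or the list of a vertex other than $v$. We show that at most $k$ entries of $v$ outside $B$ have an entry of $B$ near them. Otherwise, start with $B$ as the old set and repeatedly take such an entry $e$ which is new. There are two possibilities.
\begin{itemize}
\item A conflict contains $e$ and an old entry. Then $\lambda\rho$ is at most $nq$ or $K^{-1/2}$, according as it has one or two old entries.
\item A conflict $T_0$ with no old entry is backward for $e$, and meets a conflict $T_1$ containing an old entry. Expose $T_1$ first. If $T_1$ has a new entry outside $T_0$, then $\lambda\rho\le10mnq^2$. Otherwise $\lambda\rho\le10mqK^{-1/2}$.
\end{itemize}
Both are negligible, so the assertion holds with high probability for all $v$ and $B$. In particular, \ref{P3} holds.

Second, for every entry $e$ and vertex $u$, at most $k$ entries of neighbours of $u$ are linked to $e$. Indeed, start with $e$ old, and repeatedly take a new such entry together with a source of its link to $e$. If the source is new, then $\lambda\rho\le\Delta^2q$. If it is old, then $\lambda\rho\le2\Delta\sqrt q$.

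Third, for every entry $c$ and vertex $u$, at most $k$ entries are targets of conflicts with centre $c$ and source at $u$. Here $c$ and the entries of $u$ are old, and a new target has $\lambda\rho\le nq$.

If a link has a source at $u$, then the corresponding centre belongs to a neighbour of $u$. So the last two assertions imply \ref{P4}.

\emph{Property \ref{P2}.} Count sequences of $k$ conflicts which are backward for $k$ distinct entries of $v$. Given the earlier conflicts, the expected number of choices for the next is at most $10mqM^3+1\le11LM^3$. Here conflicts meeting an earlier one contribute at most $1$, by the first case above.

If more than $M/10$ entries of $v$ violate \ref{P2}, there are at least $(25LM^3)^k$ such sequences. By Markov's inequality this has probability at most $2^{-k}$. So with high probability we can ensure \ref{P2} by deleting at most $M/10$ entries of each vertex.

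\emph{Properties \ref{P5} and \ref{P6}.} The \emph{edge} of a conflict is the pair consisting of its centre and source. It corresponds to an edge of $G$. Call an entry $e$ of $v$ \emph{bad} if some conflict $T_0$, backward for $e$, is part of one of the following four configurations. We check that each is negligible for fixed $e$.

\smallskip
(B1) \emph{Another conflict has the same three entries as $T_0$.} The two conflicts have different targets, and hence different edges. So $\lambda=O(\Delta^2)$ and $\rho\le q$.

\smallskip
(B2) \emph{Another conflict shares exactly two entries with $T_0$, and this pair is not the link of both.} If the pair is the edge of either conflict, then $\lambda\le10mn$ and $\rho\le q^2$. Otherwise $\lambda\le10m\Delta$, and the pair consists of the source and target of one of the conflicts. Exposing that conflict last gives $\rho\le2q^{3/2}$.

\smallskip
(B3) \emph{A conflict $T_2$ is attached to $T_0$ and meets it in one entry, and a conflict $T_1\subseteq T_0\cup T_2$ meets both $T_0\setminus T_2$ and $T_2\setminus T_0$.} Considering only $T_0$ and $T_2$ gives $\lambda\le(10m)^2$ and $\rho\le q^2$. We improve one of these bounds.

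Suppose that the three edges are distinct and form a forest on the five entries. This forest has two components. If the component of $e$ contains all three edges, then $\lambda\le d(v)\Delta^2n_v\le4m\Delta^2$. If it contains $j\le2$ edges, then $\lambda\le\Delta^j\cdot2m\Delta^{2-j}$. Both cases are negligible.

If two edges coincide, expose those two conflicts first. The second adds only its target, and the remaining conflict adds one entry. If the three edges form a triangle, then one of $T_0,T_2$ has its target outside the other two conflicts. Those two share a pair, and we expose them first. In either case $\rho\le q^2K^{-1/2}$, which suffices.

\smallskip
(B4) \emph{Conflicts $T_1,T_2$ are attached to $T_0$, and the three conflicts meet pairwise in three distinct single entries. These entries form a triangle with one side in each conflict, and some side is not the link of its conflict.} If some side is the edge of its conflict, expose that conflict last. This gives $\lambda\le(10m)^2n$ and $\rho\le q^3$. Otherwise $\lambda\le(10m)^2\Delta$, and some side consists of a source and a target. Exposing its conflict last gives $\rho\le2q^{5/2}$.

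\smallskip
Thus the expected number of configurations witnessing that a given entry is bad is at most $M^{-10}$. A witness for $e$ has at most six entries, all equal to $e$ or near it. Suppose that $v$ has more than $M/10$ bad entries, and fix a witness for each. By the first assertion in the proof of \ref{P3}, every entry lies in at most $k+1$ of these witnesses. We can therefore choose $k$ pairwise disjoint ones greedily. By independence, the expected number of such choices is at most $(M\cdot M^{-10})^k$. So with high probability each vertex has at most $M/10$ bad entries, and we delete them.

Every conflict is backward for one of its entries, so none of (B1)--(B4) remains. The absence of (B1) and (B2) gives \ref{P5}.

Now let $T_0,T_1,T_2$ be as in \ref{P6}. If both $T_1$ and $T_2$ met $T_0$ in two entries, then by \ref{P5} they would have the same three entries, contrary to the absence of (B1). So we may assume that $|T_0\cap T_2|=1$. The conflict $T_1$ contains $a$ and an entry of $T_0\setminus T_2$. Since (B3) is absent, its third entry lies outside $T_0\cup T_2$. The absence of (B4) now gives \ref{P6}.

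\emph{Property \ref{P1}.} Each position belongs to at most $2q|X|\sqrt K$ heavy pairs. Condition on the lists of all vertices other than $v$. An entry of $v$ repeats a position in these lists, or forms a heavy pair with one, with probability at most $3nMq\sqrt K=o(1)$. These events are independent for the entries of $v$. So with probability at least $1-2^{-M}$, at most $M/10$ of them occur. With high probability this holds for every $v$, and we delete the entries concerned.

Deleting entries preserves \ref{P2}--\ref{P6}, and each vertex retains at least $0.7M$ entries. This proves the lemma, and with it Theorem \ref{thm:technical}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}
We first show that $\log K$ cannot be replaced by $\log m$ in Theorem \ref{thm:main}. We use a rectangular version of the grid construction for cliques \cite{Furedi,CFS}.

\begin{proposition}\label{prop:lower}
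Let $G$ be a graph with $n$ vertices, and let $1\le t\le n/8$. If there is an edge between every two disjoint sets of $t$ vertices, then $w(G)=\Omega(n^2/t)$.
\end{proposition}
\begin{proof}
Put $a=\lfloor n/(4t)\rfloor$ and $b=\lfloor n/2\rfloor$. On $[a]\times[b]$, let $f$ send $\{(i,j),(i',j')\}$ to $\{(i,j'),(i',j)\}$ whenever $i\ne i'$ and $j\ne j'$. On the remaining pairs, choose any disjoint image.

In a copy of $G$, pair up vertices with equal second coordinates, leaving at most $b$ unpaired. At least $n/2\ge2ta$ vertices are paired. Hence some $2t$ paired vertices $x_1,\dots,x_{2t}$ have the same first coordinate. Let $y_1,\dots,y_{2t}$ be their partners. The copy has an edge $x_iy_j$ with $i\le t<j$, and $f(x_iy_j)$ contains $x_j$.

Thus $f$ admits no suitable copy. The same holds on any subset of at least four points, after replacing images that leave the subset by images that retain their points inside it. So $w(G)>ab$.
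\end{proof}

Fix $\varepsilon>0$, and let $G=G(n,d/n)$ with $(\log n)^{C+1}\le d\le n^{1-\varepsilon}$. With high probability all degrees are $(1+o(1))d$, so $\log K=\Theta_\varepsilon(\log d)$. A union bound shows that Proposition \ref{prop:lower} applies with $t=\lceil4n(\log d)/d\rceil$. Therefore, with high probability,
\[
w(G)=\Theta_\varepsilon\Big(\frac m{\log d}\Big).
\]
Theorem \ref{thm:main} is thus tight throughout this range. In particular, $w(G)$ has order $m/\log\log m$ when $d$ is a sufficiently large fixed power of $\log n$.

It was observed in \cite{GJS} that the conclusion of Theorem \ref{thm:technical} requires $N=\Omega(\ell m/\log(\ell m))$. So for the graphs in Corollary \ref{cor:main}, that theorem is tight for every $\ell\le m$.

The hypothesis $K\ge(\log m)^C$ allows us to take union bounds over all vertices and to absorb the number of layers. We have not been able to remove it, but expect it to be unnecessary.

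\begin{conjecture}
Every graph $G$ with $n$ vertices, $m$ edges, maximum degree $\Delta$ and no isolated vertices satisfies
\[
w(G)=O\bigg(\frac{m}{\log\big(2+m/(n+\Delta^2)\big)}\bigg).
\]
\end{conjecture}

In the remaining range, the linear bound of \cite{GJS} is within a factor $O(\log\log m)$ of this conjecture. We also do not know whether Theorem \ref{thm:main} is tight when $\Delta=m^{1/2-o(1)}$ and $n\le m^{1-\varepsilon}$. A disjoint union of $m^{o(1)}$ equal cliques is a natural first case to consider.

\end{document}
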